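\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\hx{\hat x}
\def\Ql{Q_{\rm lin}}

\begin{document}
\title{Pontrjagin classes of homotopy complex projective spaces with $Pin(2)$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a homotopy $\C P^m$ with a nice $Pin(2)$-action with fixed point. Dessai showed that the total Pontrjagin class of $M$ is standard if $m<12$, as Petrie's conjecture predicts. We prove this for $m<31$. For arbitrary $m$ we obtain the same conclusion when the weights at the fixed point are those of the linear model. We also show that a counterexample would have $p_1(M)=b\cdot x^2$ with $-\frac23m<b\leq\frac56(m+1)$. The proofs use localization on isotropy submanifolds, Jacobi functions and surgery theory.
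\end{abstract}

\section{Introduction}

Let $M$ be a smooth closed manifold with the homotopy type of $\C P^m$, and let $x$ generate $H^2(M;\Z)$. For $m\geq3$ there are infinitely many such manifolds, and the total Pontrjagin class $p(M)$ determines $M$ up to finitely many possibilities. The class is called \emph{standard} if it equals $(1+x^2)^{m+1}$. We study the question whether symmetry forces $p(M)$ to be standard. The expected answer goes back to \cite{Pe}.

\begin{conjecture}[Petrie]
A homotopy $\C P^m$ on which $S^1$ acts smoothly and non-trivially has standard total Pontrjagin class.
\end{conjecture}

The conjecture is known for $m\leq4$ \cite{Dej,Ja} and for actions with at most four fixed components (see \cite{Ma} and the references there). Hattori \cite{Ha} proved it in the presence of an invariant stable almost complex structure with standard first Chern class. Dessai and Wilking \cite{DW} proved it for effective actions of a torus of rank $r$ with $2m<8r-4$.

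The work closest to ours is that of Dessai \cite{D1,D2} on the normalizer $Pin(2)$ of $S^1$ in $S^3$. Following him, we call a smooth $Pin(2)$-action \emph{nice} if it has finite kernel and is trivial on integral cohomology. The main theorem of \cite{D2} says that a nice action with fixed point forces $p(M)$ to be standard when $m<12$. Our main result enlarges this range.

\begin{theorem}\label{main}
Let $M$ be a smooth closed homotopy $\C P^m$ with a nice $Pin(2)$-action with fixed point. If $m<31$, then $p(M)$ is standard.
\end{theorem}

For even $m$, every non-trivial $S^3$-action restricts to an action of this kind \cite[Section 1]{D2}. This gives

\begin{corollary}
If $S^3$ acts smoothly and non-trivially on a homotopy $\C P^{2N}$ with $2N\leq30$, then its total Pontrjagin class is standard.
\end{corollary}

The next two results hold in every dimension. They only require $M$ to be a \emph{cohomology} $\C P^m$, that is, a smooth closed manifold with the integral cohomology ring of $\C P^m$. Throughout we write
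$$p_1(M)=b\cdot x^2,\qquad n=m+1-b.$$

\begin{theorem}\label{gap}
Let $M$ be a cohomology $\C P^m$ with a nice $Pin(2)$-action with fixed point. If $p(M)$ is not standard, then
$$-\tfrac23\,m<b\leq\tfrac56\,(m+1).$$
\end{theorem}

The bounds obtained in \cite{D2} are $-m<b\leq m+1-24$.

The weights of the line bundle with first Chern class $x$ determine a linear circle action on $\C P^m$, the \emph{linear model} (see Section \ref{weights}). It suffices to compare $M$ with this model at one point.

\begin{theorem}\label{linear}
Let $M$ be a cohomology $\C P^m$ with a nice $Pin(2)$-action. Suppose that at some $Pin(2)$-fixed point the tangential $S^1$-weights agree with those of the linear model. Then $p(M)$ is standard.
\end{theorem}

As in \cite{D2}, the main theorem comes from combining a lower bound for $b$ with a congruence. Our lower bound rests on the observation that the Weyl element makes the first Chern classes of certain normal eigenbundles constant. The congruence is $48\mid n$. For even $m$ it is due to Kitada and Nagura \cite{KN}, and for odd $m\neq2^k-1$ we derive it from a theorem of Stolz \cite{St}. Together with the bound of \cite{D2}, these congruences would already give $m<24$, $m\neq15$. The cases $m=15$ and $24\leq m\leq30$ need the new bound.

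We do not settle the $Pin(2)$-case in all dimensions. For $m=31$ our arguments leave the values $b=8$ and $b=-16$ undecided.

Section \ref{weights} studies the weights along isotropy submanifolds. In Section \ref{jacobi} we assemble the local data of the action into a Jacobi function in two variables and examine its behaviour under isogenies. Section \ref{lower} contains the lower bound. The congruence and the proofs of the theorems are in Section \ref{rigidity}.

\section{Weights on isotropy submanifolds}\label{weights}

In Sections \ref{weights}--\ref{lower}, $M$ is a cohomology $\C P^m$, $m\geq2$, with a nice $Pin(2)$-action with fixed point. We use the following results from \cite{D1} and \cite[Section 5]{D2}.

\begin{theorem}[Dessai]\label{dessai}
The integer $n$ is non-negative and divisible by $24$. If $n=0$, then $p(M)$ is standard.
\end{theorem}

The action lifts to the line bundle $\gamma$ with $c_1(\gamma)=x$ \cite[Prop.~3.6]{D1}. Two classical facts describe the induced circle action (see \cite{Pe} and \cite[Ch.~VII]{Br}).
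\begin{enumerate}
\item[(i)] The components of $M^{S^1}$ are distinguished by the weight $a\in\Z$ of $\gamma$. The component $Y_a$ has cohomology ring $\Z[x]/(x^{\mu_a})$, and $\sum_a\mu_a=m+1$.
\item[(ii)] If $d$ is $1$ or a prime power, the number of normal weights at $Y_a$ divisible by $d$ is the sum of the $\mu_{a'}$ over all $a'\neq a$ with $a'\equiv a\bmod d$.
\end{enumerate}
We put $\mu_a=0$ if $a$ does not occur, and we take normal weights to be positive. Let $Q(a)$ be the sum of the squares of the normal weights at $Y_a$. The linear model is the action on $\C P^m$ with weights $a$ of multiplicity $\mu_a$.

Fix $j\in Pin(2)\setminus S^1$. It maps $Y_a$ to $Y_{-a}$, so $\mu_a=\mu_{-a}$, and all $Pin(2)$-fixed points lie in $Y_0$. Let $R>0$ be the largest $a$ which occurs.

Let $z$ generate $H^2(BS^1;\Z)$ and let $\hx$ be the equivariant first Chern class of $\gamma$. Then $\hx|_{Y_a}=x+az$, $j^*\hx=\hx$ and $j^*z=-z$. The rational equivariant first Pontrjagin class of $M$ is a $j$-invariant combination of $\hx^2$, $\hx z$ and $z^2$. Hence
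\begin{equation}\label{p1}
p_1^{S^1}(M)=b\,\hx^2+Q(0)\,z^2,\qquad\text{and so}\qquad Q(a)=b\,a^2+Q(0).
\end{equation}

Let $\nu(u)$ be the multiplicity of $u$ as a normal weight at $Y_0$. For a weight $d$ at $Y_0$, let $F$ be the component of $M^{\Z/d}$ containing $Y_0$. It is $Pin(2)$-invariant, and it can contain $Y_a$ only if $d\mid a$.

The manifold $F$ is orientable. To see this, let $N$ be the fixed set of the $2$-primary part of $\Z/d$. Its Euler characteristic is $m+1$, and by Smith theory its total mod $2$ Betti number is at most $m+1$. So $H^1(N;\Z/2)=0$ and $N$ is orientable. The normal bundle of $F$ in $N$ is complex, which proves the claim. We may therefore use the localization formula \cite{AB} on $F$.

\begin{lemma}\label{support}
Suppose that $\alpha\in H^{2k}_{S^1}(F;\Q)$ is non-zero at a point of $Y_a\subset F$ and vanishes on all other components of $F^{S^1}$. Then the real codimension of $Y_a$ in $F$ is at most $2k$.
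\end{lemma}

\begin{proof}
Let the codimension be $2l$. By localization, the integral of $\alpha\cdot(\hx-az)^{\mu_a-1}$ over $F$ is a non-zero multiple of $z^{k-l}$. It is also a polynomial in $z$.
\end{proof}

Taking $\alpha=1$, we see that $F$ contains some $Y_a$ with $a\neq0$. Thus all weights at $Y_0$ are at most $R$.

For the rest of this section let $d>R/2$ be a weight at $Y_0$. Then $F^{S^1}=Y_0\cup Y_d\cup Y_{-d}$. The normal bundle of $Y_0$ in $F$ has complex rank $\nu(d)$, and all its weights are $d$. The normal bundle of $Y_d$ in $F$ has complex rank $\mu_0-\mu_d+\nu(d)$. Write its weights as $k_id$ and put
$$\Delta_d=\sum_ik_i^2-\nu(d).$$
So $\Delta_dd^2$ is the contribution of $TF$ to $Q(d)-Q(0)$.

\begin{lemma}\label{tangent}
We have $\nu(d)\leq2\mu_d$ and $\Delta_d\geq4-\mu_d$. If $\nu(d)=2\mu_d$, then $\Delta_d>0$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_d$ and $\nu=\nu(d)$. The first inequality is Lemma \ref{support} for $\alpha=(\hx^2-d^2z^2)^\mu$.

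Suppose that all $k_i$ equal $1$. The integral of $\hx^{\mu_0-1}$ over $F$ vanishes for degree reasons. In the localization formula $Y_0$ contributes $\pm(dz)^{-\nu}$. The components $Y_d$ and $Y_{-d}$ contribute integer multiples of $(dz)^{-\nu}$, and these agree up to sign because $j$ interchanges the two components. The total is an odd multiple of $(dz)^{-\nu}$, a contradiction. Hence some $k_i\geq2$, and $\Delta_d\geq\mu_0-\mu+3\geq4-\mu$.

Now let $\nu=2\mu$. The classes
$$\hx^{\mu_0-1}(\hx^2-d^2z^2)^\mu\qquad\text{and}\qquad\hx^{\mu_0}(\hx+dz)^\mu(\hx-dz)^{\mu-1}$$
have degree $\dim F$ and the same non-equivariant part, so their integrals agree. By localization these integrals are $\pm1$ and $\pm2^\mu/\prod k_i$. Thus $\prod k_i=2^\mu$. From $k^2\geq1+2\log k$ we get $\sum k_i^2\geq\mu_0+\mu+2\mu\log2>2\mu$.
\end{proof}

We call $d$ \emph{heavy} if $\nu(d)>\mu_d$, that is, if it has more than half of its multiplicity in the linear model.

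The normal bundle of $F$ in $M$ splits under $\Z/d$. For $0<c<d/2$ there is a complex summand $V_c$ on which $e^{2\pi i/d}$ acts as $e^{2\pi ic/d}$. Its weights, now taken with sign, lie in $c+d\Z$. For even $d$ there is also a real summand, whose weights are odd multiples of $d/2$.

\begin{proposition}\label{moment}
If $d$ is heavy, then the sum of the weights of $V_c$ is the same at $Y_0$ and at $Y_d$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the equivariant first Chern class of $V_c$, minus its value at a point of $Y_0$. The element $j$ acts antilinearly on $V_c$, so $j^*\sigma=-\sigma$. Since $j$ acts trivially on $H^2(Y_0;\Q)$, it follows that $\sigma|_{Y_0}=0$.

Write $\sigma|_{Y_d}=\alpha\hx+\beta z$, choosing $\alpha=0$ if $Y_d$ is a point. Then $\sigma|_{Y_{-d}}=-\alpha\hx+\beta z$. We show $\alpha=\beta=0$ by repeated use of Lemma \ref{support}.

Suppose $\beta\neq0$. If $\mu_d=1$, the class $\sigma-\beta z$ is supported on $Y_0$, so $\nu(d)\leq1$. If $\mu_d\geq2$, the class $(\sigma-\beta z)^2-\alpha^2\hx^2$ is supported on $Y_0$, so $\nu(d)\leq2$. In both cases $\nu(d)\leq\mu_d$.

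Suppose $\beta=0$ and $\alpha\neq0$. The class $\sigma(\sigma+\alpha\hx)$ is supported on $Y_d$, so $\mu_0-\mu_d+\nu(d)\leq2$. If $\mu_0=1$, then $\sigma+\alpha\hx$ is itself supported on $Y_d$, and the bound improves to $1$. Again $\nu(d)\leq\mu_d$.

Both cases contradict the assumption that $d$ is heavy.
\end{proof}

\section{Jacobi functions and isogenies}\label{jacobi}

The aim of this section is to show that a positive $b$ is either standard or far from standard. Put
$$\Ql=\sum_a\mu_aa^2,\qquad C=\Ql-Q(0).$$
So $\Ql$ is the value of $Q(0)$ in the linear model.

\begin{proposition}\label{upper}
Suppose $b>0$. If $6n<m+1$ or $6C<\Ql$, then $n=0$.
\end{proposition}

For $\tau$ in the upper half-plane let $\Lambda=\Z+\Z\tau$, $E_\tau=\C/\Lambda$, $q=e^{2\pi i\tau}$ and
$$\theta(z)=\theta_\tau(z)=\frac{\sin\pi z}{\pi}\prod_{k\geq1}\frac{(1-q^ke^{2\pi iz})(1-q^ke^{-2\pi iz})}{(1-q^k)^2}.$$
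This function is odd, and its zeros are simple and form the lattice $\Lambda$. It satisfies $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i(\tau+2z)}\theta(z)$. If $\tau'$ is the image of $\tau$ under a matrix in $SL_2(\Z)$ with lower row $(c,d)$, and $\omega=c\tau+d$, then
\begin{equation}\label{modular}
\theta_{\tau'}(z/\omega)=\omega^{-1}e^{\pi icz^2/\omega}\,\theta_\tau(z).
\end{equation}
Comparing the products gives the multiplicative Hecke relation
\begin{equation}\label{hecke}
\theta_\tau(2z)\,\theta_\tau(z)^2=\theta_{2\tau}(2z)\,\theta_{\tau/2}(z)\,\theta_{(\tau+1)/2}(z),
\end{equation}
which also holds with $\theta(z)/z$ in place of $\theta(z)$.

We say that a meromorphic function $g$ on $\C$ has \emph{type} $k$ if $g/\theta^k$ is $\Lambda$-periodic. A function on $\C^2$ has type $(k,l)$ if its quotient by $\theta(y)^k\theta(z)^l$ is $\Lambda\times\Lambda$-periodic. An entire function vanishes identically if its type has a negative entry.

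Let $\pm x_i$ be the formal roots of $TY_a$, and let $v_k+w_kz$ be the equivariant roots of its normal bundle. Orient $Y_a$ accordingly. We now regard $z$ as a complex variable. For $g$ meromorphic on $\C$ and regular at $0$, put
$$\Omega_a(z)=\prod_i\frac{x_i}{\theta(x_i)}\prod_k\frac1{\theta(v_k+w_kz)},\qquad
I(g)(z)=\sum_a\big\langle g(x+az)\,\Omega_a(z),[Y_a]\big\rangle .$$
The poles of $\Omega_a$ lie in $\Q\Lambda$. The next lemma is a variant of the modular argument of Liu \cite{Li}, which is also used in \cite{D1,D2}.

\begin{lemma}\label{poles}
Let $g$ be of type $b$ and regular at $0$.
\begin{enumerate}
\item For each $a$, the function $g(x+az)\Omega_a(z)$ of $z$ has type $-Q(0)$.
\item Let $\omega$ be a primitive vector of $\Lambda$. If $g$ has no pole on $\R\omega$, then neither has $I(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{p1}) we have $\sum w_k^2=ba^2+Q(0)$ and $\sum w_kv_k=abx$. In particular $\sum w_k\equiv ab+Q(0)\bmod2$. The first statement follows from these identities and the quasi-periodicity of $\theta$.

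For the second, assume first that $\omega=1$. Since $b\equiv m+1\bmod2$, near $\R$ the function $g$ is a uniformly convergent series in the functions $e^{2\pi iky}$, $k\in\Z+\frac{m+1}2$. Consider the $Spin^c$-Dirac operator with first Chern class $2kx$, twisted by $\bigotimes_{l\geq1}S_{q^l}(\widetilde{TM}\otimes\C)$. By the Lefschetz formula \cite{AS}, $I(e^{2\pi iky})$ is its equivariant index, up to a constant and a power of $e^{\pi iz}$. So every coefficient of the $q$-expansion of $I(e^{2\pi iky})$ is entire in $z$. The $q$-expansion and the expansion of $g$ converge uniformly on a small circle around any real point. Hence $I(g)$ has no real poles.

In general write $\omega=c\tau+d$, choose $\tau'$ as in (\ref{modular}), and put $\tilde g(y/\omega)=e^{\pi icby^2/\omega}g(y)$. Then $\tilde g$ has type $b$ for $\tau'$ and has no real poles. By (\ref{modular}) and (\ref{p1}),
$$I_{\tau'}(\tilde g)(z/\omega)=\omega^me^{-\pi icQ(0)z^2/\omega}\,I_\tau(g)(z).$$
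This reduces the claim to the first case.
\end{proof}

The function $D(y,z)=\prod_a\theta(y-az)^{\mu_a}$ has type $(m+1,\Ql)$, because $\mu_a=\mu_{-a}$. Put $\varepsilon_a=\langle x^{\mu_a-1},[Y_a]\rangle=\pm1$.

\begin{lemma}\label{extension}
If $b>0$, there is an entire function $\Psi_\tau(y,z)$ of type $(n,C)$ such that, for every $a$ which occurs,
\begin{equation}\label{psi}
\Psi_\tau(x+az,z)=\varepsilon_a\Big(\frac{\theta(x)}x\Big)^{\mu_a}\prod_{a'\neq a}\theta\big(x+(a-a')z\big)^{\mu_{a'}}\cdot\Omega_a(z)
\end{equation}
in $H^*(Y_a;\C)=\C[x]/(x^{\mu_a})$.
\end{lemma}

\begin{proof}
Let $g$ be entire of type $b$. By Lemma \ref{poles}, $I(g)$ is entire of type $-Q(0)<0$, so $I(g)=0$.

Fix $z\notin\Q\Lambda$. Regard $\varepsilon_ax^{-\mu_a}\Omega_a(z)$, with $x=y-az$, as a principal part at the point $y=az$. Then $I(g)(z)$ is the sum of the residues of $g$ times these principal parts. By Serre duality on $E_\tau$, there is a function $G(y,z)$ of type $-b$ in $y$ which has these principal parts and no other poles modulo $\Lambda$. It is unique since $b>0$. Uniqueness and Lemma \ref{poles}(1) show that $G$ has type $(-b,-Q(0))$.

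Choose $\xi_1,\ldots,\xi_b\in\C$ with sum $\eta\notin\Lambda$. The function
$$g_y(v)=\frac{\theta(v-y+\eta)}{\theta(v-y)}\prod_l\theta(v-\xi_l)$$
has type $b$ in $v$. The residue theorem for the elliptic function $g_y(v)G(v,z)$ gives
$$\theta(\eta)\prod_l\theta(y-\xi_l)\cdot G(y,z)=-I(g_y)(z).$$
So $G$ is meromorphic on $\C^2$. Given $z_0$, Lemma \ref{poles}(2) shows that the right-hand side is regular at $z_0$ for almost all $y$. Thus no line $z=z_0$ belongs to the polar divisor of $G$. The remaining poles are cancelled by $D$, and $\Psi_\tau=D\cdot G$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Consider
$$H=\Psi_\tau(2y,2z)\,\Psi_\tau(y,z)^2-\Psi_{2\tau}(2y,2z)\,\Psi_{\tau/2}(y,z)\,\Psi_{(\tau+1)/2}(y,z).$$
By (\ref{hecke}) both terms have type $(6n,6C)$. Now apply (\ref{hecke}) to each factor in (\ref{psi}), noting that the substitution $x\mapsto2x$ doubles all formal roots. It follows that $H$ vanishes to order at least $\mu_a$ along $y=az$. Hence $H/D$ is entire of type $(6n-m-1,\,6C-\Ql)$. By hypothesis one of these entries is negative, so $H=0$ for all $\tau$.

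Let $Z_\tau$ be the divisor of $\Psi_\tau$ on $E_\tau\times E_\tau$. Its self-intersection is $2nC$. Effective divisors on an abelian surface are nef, so each component of $Z_\tau$ has self-intersection at most $2nC$.

We claim that every component $\Gamma$ of $Z_\tau$ is a translate of an elliptic curve. Since $H=0$, there is an isogeny $\varphi:E_\tau\to E_{\tau'}$ of degree $2$ such that $\varphi\times\varphi$ maps $\Gamma$ into $Z_{\tau'}$. Iterating, we obtain for each $k$ an isogeny of surfaces of degree $4^k$ which maps $\Gamma$ onto a curve $\Gamma_k$ with $\Gamma_k^2\leq2nC$. If the claim fails, then $\Gamma^2>0$ and the group of translations preserving $\Gamma$ has finite order $e$. The preimage of $\Gamma_k$ consists of at least $4^k/e$ translates of $\Gamma$. Therefore $\Gamma_k^2\geq4^k\,\Gamma^2/e^2$, which is impossible for large $k$.

Now assume $n>0$, and take $E_\tau$ without complex multiplication. Then $Z_\tau$ has a component $ry+sz=y_0$ with $r,s\in\Z$ and $r\neq0$. Choose $a=\pm R$ so that $k=ra+s$ satisfies $|k|\geq R$. By (\ref{psi}), every solution $z\in E_\tau$ of $kz=y_0$ is a zero of
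$$\Psi_\tau(az,z)=\pm\prod_{a'\neq a}\theta\big((a-a')z\big)^{\mu_{a'}}\Big/\prod_l\theta(w_lz).$$
The zeros of this function are torsion points of order at most $2R$. By fact (ii), their order is neither $1$ nor a power of $2$.

In particular $y_0$ has finite order $o$. The equation $kz=y_0$ has a solution of order $o|k|\geq oR$, so $o\leq2$. But then it also has a solution whose order is $1$ or a power of $2$. This contradiction and Theorem \ref{dessai} show that $n=0$.
\end{proof}

\section{A sharper lower bound for the first Pontrjagin class}\label{lower}

We now compare $Q(0)$ with $Q(d)$ for large weights $d$ at $Y_0$. The number of normal weights at $Y_0$ is
$$m_0=\sum_{a>0}2\mu_a,$$
an even integer which is at most $m$. Write $t_+=\max(t,0)$.

\begin{lemma}\label{two}
\begin{enumerate}
\item If the largest weight $w$ at $Y_0$ exceeds $R/2$, then
$$b\geq\Delta_w-\sum_{u<w}\nu(u)\,(2u/w-1)_+.$$
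\item If $d>3R/4$ is a heavy weight, then
$$b\geq\Delta_d-2\sum_{0<c<d/2}P_c,\qquad\text{where }P_c=\min\big(\nu(d+c),\nu(d-c)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{p1}) we have $bd^2=Q(d)-Q(0)$, and $TF$ contributes $\Delta_dd^2$ to the right-hand side. It remains to estimate the contribution of the normal bundle of $F$.

(1) Take $d=w$. The $\Z/w$-representation normal to $F$ is constant along $F$. So the weights $u<w$ at $Y_0$ correspond bijectively to weights at $Y_w$ congruent to $\pm u$ modulo $w$. Such a weight is at least $\min(u,w-u)$, and $u^2-\min(u,w-u)^2=w(2u-w)_+$.

(2) All weights at $Y_0$ are less than $4d/3$. Hence the weights of the real summand at $Y_0$ equal $d/2$, and they cannot be smaller at $Y_d$. The weights of $V_c$ at $Y_0$ are $c+d$, $c$ and $c-d$, with multiplicities $\nu(d+c)$, $\nu(c)$ and $\nu(d-c)$.

Replace $P_c$ pairs $(c+d,c-d)$ by $(c,c)$. This preserves the sum of the weights and lowers the sum of their squares by $2d^2P_c$. The resulting tuple involves at most two adjacent elements of $c+d\Z$. It therefore minimizes the sum of squares among tuples in $c+d\Z$ of the same length and the same sum. By Proposition \ref{moment}, the weights of $V_c$ at $Y_d$ form such a tuple.
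\end{proof}

\begin{proposition}\label{bound}
We have $b>-\frac9{16}m_0$ or $b\geq4-\frac23m_0$.
\end{proposition}

\begin{proof}
Suppose first that there is a heavy weight above $3R/4$, and let $d$ be the largest one. If $P_c>0$, then $d+c$ is a weight which is not heavy, so $P_c\leq\mu_{d+c}$. Moreover $d-c\geq2d-R>R/2$, so $P_c\leq2\mu_{d-c}$ by Lemma \ref{tangent}. Thus $3P_c\leq2\mu_{d+c}+2\mu_{d-c}$, and summing gives $3\sum P_c\leq m_0-2\mu_d$. By Lemmas \ref{two}(2) and \ref{tangent},
$$b\geq4-\mu_d-\tfrac23(m_0-2\mu_d)>4-\tfrac23m_0.$$

From now on assume that no weight above $3R/4$ is heavy, and put $L=\sum_{a>3R/4}2\mu_a$. Count the weights at $Y_0$ with multiplicity. At most $L/2$ of them exceed $3R/4$, and at most $m_0-L$ lie in $(R/2,3R/4]$. Hence at least $L/2$ of them are at most $R/2$. Let $w$ be the largest weight.

Suppose $w\leq9R/10$. Pair each weight above $3R/4$ with a different weight which is at most $R/2$. Since $\frac{81}{100}+\frac14<2\cdot\frac9{16}$, we get $Q(0)\leq\frac9{16}m_0R^2$. As $Q(R)>0$, equation (\ref{p1}) gives $b>-\frac9{16}m_0$.

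Suppose $w>9R/10$. For $u<w$, the number $(2u/w-1)_+$ is at most $\frac19$ if $u\leq R/2$, at most $\frac23$ if $u\leq3R/4$, and at most $1$ in any case. At most $L/2-\mu_w$ weights lie strictly between $3R/4$ and $w$. Therefore
$$\sum_{u<w}\nu(u)(2u/w-1)_+\leq\tfrac19m_0+\tfrac59(m_0-L)+\tfrac89\big(\tfrac L2-\mu_w\big)\leq\tfrac23m_0-\mu_w,$$
where the last step uses $\mu_w\leq L$. Lemmas \ref{two}(1) and \ref{tangent} give $b\geq4-\frac23m_0$.
\end{proof}

\begin{proposition}\label{positive}
If $\nu(R)=2\mu_R$, then $b>0$.
\end{proposition}

\begin{proof}
The weight $R$ is heavy, and no weight at $Y_0$ exceeds it, so all $P_c$ vanish. Lemmas \ref{two}(2) and \ref{tangent} give $b\geq\Delta_R>0$.
\end{proof}

\section{Congruences and rigidity}\label{rigidity}

The last ingredient does not involve a group action. For odd $m$ it is presumably known to experts in surgery theory, and we include a derivation for completeness.

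\begin{proposition}\label{congruence}
Let $M$ be a smooth homotopy $\C P^m$, where $m+1$ is not a power of $2$. Then $n$ is divisible by $16$.
\end{proposition}

\begin{proof}
For even $m$ this is the main theorem of \cite{KN}. Let $m$ be odd. For $f\in[\C P^m,G/O]$ let $s(f)\in\Z/2$ be the Kervaire surgery obstruction, and let $\delta(f)x^2$ be the first Pontrjagin class of the underlying stable bundle. The normal invariant of $M$ has $s=0$ and $\delta=\pm n$. So it suffices to show that $s(f)=0$ implies $16\mid\delta(f)$. We use three known results.
\begin{enumerate}
\item[(a)] There is a class $K\in\prod_iH^{4i+2}(G/O;\Z/2)$, primitive for the Whitney sum, with $s(f)=\langle V^2f^*K,[\C P^m]\rangle$, where $V$ is the total Wu class \cite{RS,BMM}. In particular $s$ is additive.
\item[(b)] Since $m+1$ is not a power of $2$, the obstruction $s$ vanishes on the image of $[\C P^m,G]$ \cite{St}.
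\item[(c)] After localization at $2$, the image of $[\C P^m,G/O]$ in $\widetilde{KO}(\C P^m)$ is the image of $\psi^3-1$ \cite{Ad,Qu}.
\end{enumerate}

We first construct a normal map with $s=1$. Compare \cite{Wo} for the analogous computation for hypersurfaces in projective space. Let $\Sigma$ be the link of the singularity
$$z_1^6+\cdots+z_m^6+u^3+v^2=0.$$
The circle acts freely on $\Sigma$ with weights $(1,\ldots,1,2,3)$. The quotient $X$ has dimension $2m$ and degree $6/(2\cdot3)=1$. Its stable tangent bundle is $m\gamma+\gamma^2+\gamma^3-\gamma^6$, where $\gamma$ is the associated line bundle. The classifying map of $\gamma$ thus yields a degree one normal map $X\to\C P^m$. Let $f_1$ be its class. Its underlying bundle is $\pm(\gamma^6+\gamma-\gamma^2-\gamma^3)$, so $\delta(f_1)=\pm24$.

Since $\Sigma$ is $(m-1)$-connected, the surgery kernel is $H_m(X)\cong H_m(\Sigma)$. By \cite{Bk}, $H_m(\Sigma;\C)$ has an eigenbasis for the diagonal symmetries. It is indexed by the tuples of non-trivial roots of unity, of orders dividing $(6,\ldots,6,3,2)$, whose product is $1$. There are $2\cdot(5^m+1)/6$ such tuples, which is twice an odd number. Moreover the symmetry $h:u\mapsto e^{2\pi i/3}u$ satisfies $1+h+h^2=0$ on $H_m(X)$.

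As $m\neq1,3,7$, the quadratic form on $H_m(X;\Z/2)$ records whether the normal bundle of an embedded sphere is trivial. It is therefore $h$-invariant. A vector $e$ on which the form is $1$ spans, together with $he$, an invariant non-degenerate plane of Arf invariant $1$. Splitting off such planes one at a time, we find an odd number of them. Hence $s(f_1)=1$.

Let $f_k$ be the pull-back of $f_1$ under a self-map of $\C P^m$ with $x\mapsto kx$. Then $\delta(f_k)=\pm24k^2$, and $s(f_k)\equiv k\bmod2$ by (a). The image of $f_k$ in $\widetilde{KO}(\C P^m)$ is $\pm(\psi^2-1)(\psi^3-1)y_k$, where $y_k$ is the reduced realification of $\gamma^k$.

The ring $KO(\C P^m)$ is generated by the nilpotent element $y_1$, and the $y_k$ span $\widetilde{KO}(\C P^m)$. Since $\psi^2y_1=y_1^2+4y_1$, the operation $\psi^2$ is nilpotent modulo $2$. So $\psi^2-1$ is invertible after localization at $2$. By (c), some odd multiple of any $f$ is a sum $\sum c_kf_k$ plus an element from $[\C P^m,G]$. By (a) and (b), $s(f)\equiv\sum c_kk\bmod2$. On the other hand, an odd multiple of $\delta(f)$ equals $\pm24\sum c_kk^2$. Thus $s(f)=0$ implies $16\mid\delta(f)$.
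\end{proof}

We can now prove Theorem \ref{main}, in a form which also covers cohomology projective spaces of smaller dimension. The case $m=1$ of all our theorems is trivial.

\begin{theorem}
Let $M$ carry a nice $Pin(2)$-action with fixed point. Suppose that $M$ is a cohomology $\C P^m$ with $m<16$, or a homotopy $\C P^m$ with $m<31$. Then $p(M)$ is standard.
\end{theorem}

\begin{proof}
By Theorem \ref{dessai} it suffices to show that $n=0$.

If $m\leq15$, then $m_0\leq14$, and Proposition \ref{bound} gives $b\geq-7$. So $0\leq n\leq23$. As $24\mid n$, we get $n=0$.

If $16\leq m\leq30$, then $m_0\leq30$, and Proposition \ref{bound} gives $b\geq-16$. So $0\leq n\leq47$. In this range $m+1$ is not a power of $2$. Hence $48\mid n$ by Theorem \ref{dessai} and Proposition \ref{congruence}, and again $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Both alternatives in Proposition \ref{bound} imply $b>-\frac23m$. If $b>\frac56(m+1)$, then $b>0$ and $6n<m+1$. In that case $n=0$ by Proposition \ref{upper}, and $p(M)$ is standard by Theorem \ref{dessai}.
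\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The hypothesis says that $\nu(a)=2\mu_a$ for all $a>0$. Hence $C=0$, and $b>0$ by Proposition \ref{positive}. Proposition \ref{upper} gives $n=0$, and Theorem \ref{dessai} completes the proof.
\end{proof}

\end{document}
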